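\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Of}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\Prob}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\Tally}{\textsf{Tally}}
\newcommand{\Relay}{\textsf{Relay}}
\newcommand{\Run}{\mathcal{R}}
\newcommand{\etal}{\textit{et~al.}}

\begin{document}

\title{The Price of Losing the Majority:\\
Tight Bounds for Adaptively Secure Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
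Byzantine broadcast lets $n$ parties agree on the bit of a sender, even
if $t$ of them are corrupted. Near-linear communication is known to
suffice when a clear majority is honest, and also when any fixed
fraction of the parties is corrupted in advance. It was open whether
$o(n^2)$ communication is possible when, say, $51\%$ of the parties are
corrupted adaptively, by an adversary that cannot retract messages
already sent.

We prove that it is not, and determine how the cost grows as the honest
majority is lost. Let $t \geq n/2$ and $k = 2t-n+1$. Every protocol needs
$\Omega(nk)$ messages, whatever setup and cryptography it uses. We give a
protocol that uses only signatures and sends $\Of(nk + n\log^3 n)$
messages. Thus, a subquadratic number of messages suffices if and only if
$t \leq n/2 + o(n)$. With a trusted setup and idealized cryptography, a
variant for $t \leq 2n/3$ sends only $\Ot(nk)$ bits.
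\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Many distributed and cryptographic protocols assume that a party can
announce a value, and be sure that everybody hears the same thing. Over
point-to-point links this ability has to be simulated, which is the
\emph{Byzantine broadcast} problem \cite{LSP82}. In a large system one
cannot afford a message between every two parties. On the other hand, a
party that talks to only a few others is easy to cut off, if the attacker
can watch the traffic before choosing whom to corrupt. We ask how many
messages it takes to defeat such an attacker.

\paragraph{Background.}
There are $n$ parties in a synchronous network, and at most $t$ of them
are corrupted. Using signatures, Dolev and Strong \cite{DS83} solved
broadcast for all $t<n$ with $\Of(n^2)$ messages. Dolev and Reischuk
\cite{DR85} showed that deterministic protocols need $\Omega(t^2)$
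messages.

For randomized protocols, the cost depends on the adversary. A
\emph{static} adversary picks its victims in advance. Against it, Blum,
Boyle, Cohen and Liu-Zhang \cite{BBCL23} achieve $\Ot(n)$ bits for
$t \leq (1-\eps)n$.\footnote{The notation $\Ot$ hides factors polynomial
in $\log n$ and the security parameter, and $\eps>0$ is a constant.} A
\emph{strongly adaptive} adversary can see a message, corrupt its author,
and retract the message. Against it, Abraham \etal\ \cite{ACD19} showed
that $\Omega(t^2)$ messages are needed.

In between lies the \emph{weakly adaptive} adversary. It corrupts parties
as the protocol runs, but what was sent stays sent. Here, subquadratic
protocols are known when the honest parties form a clear majority
\cite{KS11,CM19,ACD19}. In particular, $\Ot(n)$ bits suffice for
$t \leq (1/2-\eps)n$ \cite{ACD19}. For a dishonest majority, Chan, Pass
and Shi \cite{CPS20} achieve $\Ot(n^2)$ bits. Civit, Emdin and Guerraoui
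\cite{CEG26} recently gave an extension protocol, for long inputs, in
this model. Our concern is the cost of a single bit.

\paragraph{Limitations of previous bounds.}
Blum \etal\ \cite{BBCL23} proved two lower bounds that apply to a weakly
adaptive adversary. The first is $\Omega(n^2/(n-t))$ messages, which is
superlinear only if almost everybody is corrupted. The second says that
with $n/2+j$ corruptions, any one party can be forced to write to more
than $j$ others. That attack spends all its corruptions on one victim, so
it bounds the total only by $\Omega(n)$. It leaves room, as they discuss,
for a subquadratic protocol in which a party becomes talkative only when
it senses an attack. Thus, for $t = 0.51n$, the answer was only known to
lie between $n$ and $n^2$. See Table~\ref{tab:summary}.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
& corruptions & bound & assumptions \\
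\hline\hline
\multicolumn{4}{|l|}{Lower bounds}\\
\hline
Blum \etal\ \cite{BBCL23} & $t = n-o(n)$
   & $\Omega(n^2/(n-t))$ messages & any setup\\
Blum \etal\ \cite{BBCL23} & $t > n/2$
   & $\Omega(k)$ messages by one party & any setup\\
Theorem~\ref{thm:lower} & $t \geq n/2$
   & $\Omega(nk)$ messages & any setup\\
\hline\hline
\multicolumn{4}{|l|}{Protocols}\\
\hline
Abraham \etal\ \cite{ACD19} & $t \leq (1/2-\eps)n$
   & $\Ot(n)$ bits & trusted setup\\
Dolev and Strong \cite{DS83} & $t<n$
   & $\Of(n^2)$ messages & signatures\\
Chan \etal\ \cite{CPS20} & $t \leq (1-\eps)n$
   & $\Ot(n^2)$ bits & trusted setup\\
Theorem~\ref{thm:messages} & $n/2 \leq t<n$
   & $\Of(nk + n\log^3 n)$ messages & signatures\\
Theorem~\ref{thm:bits} & $n/2 \leq t \leq 2n/3$
   & $\Ot(nk)$ bits & idealized setup\\
\hline
\end{tabular}
\caption{Broadcast of one bit against a weakly adaptive adversary, where
$k = 2t-n+1$. Our protocols are listed for error $1/\mathrm{poly}(n)$.}
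\label{tab:summary}
\end{table}

\paragraph{The problem.}
Is there a subquadratic broadcast protocol that withstands a weakly
adaptive dishonest majority? More generally, what is the cost of
broadcast as a function of $t$?

\paragraph{Our results.}
The cost is governed by the \emph{excess} $k = 2t-n+1$, which is positive
exactly when an honest majority is not guaranteed.
\begin{enumerate}[label=(\Alph*)]
\item Every protocol with error at most $1/10$ sends $\Omega(nk)$
messages in expectation (Theorem~\ref{thm:lower}). For
$t \geq (1/2+\eps)n$ this is $\Omega(n^2)$. In this range, the protocol
of Dolev and Strong is therefore optimal in messages. For
$t \leq (1-\eps) n$, that of Chan \etal\ is also optimal in bits, up to
the factors hidden by $\Ot$.

\item Signatures suffice for a protocol with error $\delta$ and
$\Of(nk + n\log^2 n\log(n/\delta))$ expected messages
(Theorem~\ref{thm:messages}). For polynomially small error, the message
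complexity is thus $\Theta(nk)$ whenever $k \geq \log^3 n$. As far as we
know, no adaptively secure protocol with $o(n^2)$ messages was known for
any $t \geq n/2$.

\item The messages in (B) may hold $\Theta(n)$ signatures. Given ideal
lotteries and short certificates, which a dealer can provide in the
random oracle model, $\Ot(nk)$ bits and polylogarithmically many rounds
suffice for $t \leq 2n/3$ (Theorem~\ref{thm:bits}).
\end{enumerate}

\paragraph{Main idea.}
For the lower bound, let half of the parties pretend to be deaf. Every
party $p$ in the other half must then consider a second explanation of
what it sees. Perhaps the deaf half is honest, the colleagues of $p$ have
never written to it, and whoever $p$ writes to is corrupted on the spot.
To rule this out, $p$ has to write to $\Omega(k)$ parties. The adversary
could carry out this attack against only one party, but all of them have
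to guard against it in the same execution.

For the protocol, the parties communicate over a sparse random graph,
which they redraw from time to time. Past corruptions were made without
knowledge of the new graph, and disconnect nobody in it. Future
corruptions do harm, but in proportion to their number: $r$ of them cut
off at most $r/4$ further parties. If the adversary has much more than
$k$ corruptions in reserve, then the honest parties are currently a
majority, with a margin about as large as the reserve. To keep them from
settling the matter by a vote, it must keep spending a constant fraction
of its reserve. After $\Of(\log n)$ graphs, either the vote has
succeeded, or only $\Of(k)$ corruptions are left. In the latter case, one
last graph of degree $\Of(k+\log(n/\delta))$ cannot be disconnected at
all. The parties do not need to know which case they are in.

\paragraph{Comparison to previous work.}
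Corrupting the recipients of a chosen party is the attack of Blum \etal\
\cite{BBCL23}. Playing the input against the default output of parties
that hear nothing goes back to \cite{DR85,ACD19}. What is new in our
lower bound is a single execution that looks like such an attack to
$\Omega(n)$ honest parties at once.

Running the Dolev--Strong protocol over a sparse random graph is due to
Tsimos, Loss and Papamanthou \cite{TLP22}. Blum \etal\ combined this with
the lotteries of Chan \etal\ \cite{CPS20}. For a single sender, both
protocols need a static adversary. Networks in which faults cut off only
proportionally many nodes come from almost-everywhere agreement
\cite{DPPU88,Upf94}, and Lemma~\ref{lem:reliable} is a pruning argument
of the kind used there. We call such graphs reliable, following Buchin,
Har-Peled and Ol\'ah, who studied this guarantee for spanners under
arbitrary \cite{BHO20a} and oblivious \cite{BHO20b} attacks. The new step
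in our protocol is to charge the parties that are cut off to the unused
corruptions of the adversary. This is what turns agreement almost
everywhere into agreement everywhere.

\paragraph{Paper organization.}
Section~\ref{sec:prelims} fixes the model. The lower bound is proved in
Section~\ref{sec:lower}. The protocol is presented in
Section~\ref{sec:messages}, and its messages are shortened in
Section~\ref{sec:bits}.

\section{Preliminaries}
\label{sec:prelims}

The parties are $[n] = \{1,\ldots,n\}$, where $n \geq 4$. Party $1$ is
the \emph{sender}, and has an input bit $b$. Every two parties share an
authenticated channel. The adversary may corrupt some parties before the
protocol starts. After that, each round has three steps.
\begin{enumerate}[label=(\roman*)]
\item The honest parties toss coins, compute, and send messages.
\item The adversary sees these messages. It may corrupt more parties,
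learning their entire state, and may send further messages on behalf of
any corrupted party.
\item All the messages are delivered, including those sent in (i) by
parties corrupted in (ii).
\end{enumerate}
A party is \emph{honest} until it is corrupted, and at most $t$ parties
are corrupted in total. This is the weakly adaptive model of
\cite{ACD19,CPS20,BBCL23}. No party is required to erase anything.

\begin{definition}[Broadcast]
A protocol, at the end of which every honest party outputs a bit, is a
\emph{broadcast protocol with error $\delta$} if for every input and
every (efficient) adversary, the following both hold with probability at
least $1-\delta$.
\begin{itemize}
\item \emph{Agreement}: the parties that are honest at the end output the
same bit.
\item \emph{Validity}: if the sender is one of them, then this bit is
$b$.
\end{itemize}
Its cost is the number of messages, or bits, sent by parties while they
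are honest.
\end{definition}

Throughout, $n/2 \leq t<n$, $\,k = 2t-n+1 \geq 1$, and
$0<\delta \leq 1/10$. The \emph{reserve} of the adversary, at a given
moment, is $t$ minus the number of corrupted parties. If the reserve is
$g$, then the number of honest parties is
\begin{equation}
   n-t+g = (t+1) + (g-k).
   \label{eq:honest}
\end{equation}

The lower bound allows any \emph{setup}: independently of the input, a
dealer may hand out arbitrarily correlated strings, and may fix a random
oracle. The protocols use signatures, which we treat as unforgeable, as
is customary. An actual signature scheme adds a negligible term to the
error. Every signed statement names the subroutine call it belongs to,
and malformed messages are ignored.

Logarithms are in base $2$, unless written $\ln$. We set
\[
   \ell = \ceil{\log n}, \qquad \Delta = 2\ell+2, \qquad
   \kappa = \ceil{3\ln(n/\delta)}.
\]
Note that $\kappa \geq \ell+1$ and $e^{-\kappa} \leq (\delta/n)^3$. We
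use Chernoff's inequality in the following form. If $X$ is a sum of
independent indicators with mean $\mu$, then
$\Prob{X \leq \mu/2} \leq e^{-\mu/8}$, and
$\Prob{X \geq 2\mu'} \leq e^{-\mu'/3}$ for all $\mu' \geq \mu$.

\section{The lower bound}
\label{sec:lower}

Fix a broadcast protocol with error $\delta$, and assume for now that
$t \leq n-2$.

\subsection{Construction}

Let $a = \ceil{n/2}$, $A = [a]$, $B = [n]\setminus A$, and $s = t-a+1$.
The sender is in $A$, both $A$ and $B$ have size at most $t$, and
$s < |B|$.

Let $\Run_b$ be the following execution. The input is $b$, and every
party runs the code of the protocol, but all the messages from $A$ to $B$
are discarded. The other messages, including those from $B$ to $A$, are
delivered. The execution is determined by $b$, the setup, and the coins
of the parties. Since nothing reaches $B$ from outside, the views and the
outputs of the parties of $B$ do not depend on $b$.

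For $p \in A$, let $D_p$ be the number of parties of $B$ to which $p$
addresses a message in $\Run_b$.

\subsection{Analysis}

\begin{lemma}
\label{lem:split}
There is a bit $b$ such that, with probability at least $(1-3\delta)/2$,
all of $A$ outputs $b$ and all of $B$ outputs $1-b$ in $\Run_b$.
\end{lemma}
\begin{proof}
Consider the adversary that corrupts $A$ at the start, and sends nothing.
It gives the parties of $B$ their views in $\Run_b$. By agreement, they
all output the same bit with probability at least $1-\delta$. Their
outputs do not depend on the input, so we can choose $b$ such that they
all output $1-b$ with probability at least $(1-\delta)/2$.

Next, consider the adversary that corrupts $B$ at the start, and runs its
parties correctly, except that they ignore the messages from $A$. Call it
the \emph{deaf} adversary. It gives the parties of $A$ their views in
$\Run_b$, and leaves the sender honest. So all of $A$ outputs $b$, except
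with probability $\delta$. Both events hold with probability at least
$(1-\delta)/2-\delta$.
\end{proof}

Fix this bit $b$, and let $\mathcal{E}$ be the event of
Lemma~\ref{lem:split}.

\begin{lemma}
\label{lem:talk}
For every $p \in A\setminus\{1\}$, we have $\Prob{D_p > s} \geq 1/4$.
\end{lemma}
\begin{proof}
Consider the following adversary. At the start, it corrupts the $a-1$
parties of $A\setminus\{p\}$. It runs them correctly, with $b$ as the
input of the sender, but omits their messages to $B$. Whenever $p$ sends
a message to an honest party $q \in B$, the adversary corrupts $q$ before
the message is delivered, provided that its reserve is not exhausted. It
then keeps running $q$ correctly, except that $q$ ignores the messages of
$p$. The reserve suffices for $t-(a-1) = s$ such corruptions.

Couple this execution with $\Run_b$, by using the same setup and the same
coins, and suppose that $D_p \leq s$. We claim that the code of every
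party is fed the same messages in both executions. Indeed, assume this
holds before some round. Then the code of every party produces the same
messages in this round as in $\Run_b$. Those from $A\setminus\{p\}$ to
$B$ are omitted. Those from $p$ to $B$ are ignored, as $p$ has so far
addressed at most $s$ parties of $B$, and all of them were corrupted. All
other messages are delivered and processed. The claim follows by
induction.

If in addition $\mathcal{E}$ holds, then $p$ is honest and outputs $b$.
Since $s<|B|$, some party of $B$ is honest as well, and it outputs $1-b$.
This violates agreement, and so
$\Prob{\mathcal{E} \text{ and } D_p \leq s} \leq \delta$. Hence
\[
   \Prob{D_p>s} \geq \frac{1-3\delta}{2}-\delta
   = \frac{1-5\delta}{2} \geq \frac14. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $n/2 \leq t<n$ and $k = 2t-n+1$. Consider a broadcast protocol, with
any setup, that has error at most $1/10$ against $t$ weakly adaptive
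corruptions. There is an input and an adversary for which the honest
parties send at least $(n-2)k/16$ messages in expectation. Furthermore,
they send at least $(n-2)k/32$ messages with probability at least $1/7$.
\end{theorem}
\begin{proof}
Assume first that $t \leq n-2$, and use the input $b$ and the deaf
adversary. The parties of $A$ are honest, and send the same messages as
in $\Run_b$. Let $Z$ be the number of parties $p \in A\setminus\{1\}$
with $D_p>s$. By Lemma~\ref{lem:talk}, we have
$\mathbb{E}[Z] \geq (a-1)/4$. As $Z \leq a-1$, it follows that
$Z \geq (a-1)/8$ with probability at least $(1/4-1/8)/(1-1/8) = 1/7$.
At least $(s+1)Z$ messages are sent, where
\[
   a-1 \geq \frac{n-2}{2}
   \qquad\text{and}\qquad
   s+1 \geq t-\frac{n+1}{2}+2 = \frac{k+2}{2}.
\]
This proves both claims, even with $k+2$ in place of $k$. If $t = n-1$,
then the protocol also tolerates $n-2 \geq n/2$ corruptions. The excess
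is then $k-2$, and the stronger bound just proved implies the claim.
\end{proof}

\begin{remark}
The adversaries above only drop messages. They forge nothing, and need to
see only who writes to whom, so encrypting the channels does not help.
The adversary that makes the protocol expensive is static. Adaptivity
enters only through what the protocol has to be prepared for.
\end{remark}

\section{Broadcast with few messages}
\label{sec:messages}

If $t>2n/3$ then $k>n/3$, and the $\Of(n^2)$ messages of Dolev and Strong
\cite{DS83} already match Theorem~\ref{thm:lower}. So assume from now on
that $t \leq 2n/3$. At least $n/3$ parties are then honest at all times.

\subsection{Reliable random graphs}

\begin{definition}
\label{def:reliable}
A directed graph $G$ over $H \subseteq [n]$ is
\emph{$\vartheta$-reliable} if for every $R \subseteq H$ with
$|H\setminus R| \geq n/3$ there is a \emph{core}
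$C \subseteq H\setminus R$, such that
\begin{enumerate}[label=(\roman*)]
\item $|C| \geq n/4$, and at most $\vartheta|R|$ vertices of
$H\setminus R$ are outside $C$,
\item for all $u,v \in C$, there is a path from $u$ to $v$ that avoids
$R$ and has at most $\Delta$ arcs, and
\item all but at most $\vartheta|R|$ vertices of $H$ are in $C$, or have
an arc into $C$.
\end{enumerate}
\end{definition}

Condition (iii) covers the vertices of $R$ too. It lets us count the
votes of parties that are corrupted right after voting.

For $\vartheta \in (0,1/4]$, let $d(\vartheta) = c(1/\vartheta+\kappa)$,
where $c$ is a sufficiently large absolute constant. A party $p$
\emph{draws a $\vartheta$-list} $L_p$ by including each other party
independently with probability $\rho = \min(1,d(\vartheta)/n)$.

\begin{lemma}
\label{lem:reliable}
Fix a set $H$ of at least $n/3$ parties, and let each of them draw a
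$\vartheta$-list. Let $G$ be the graph over $H$ that has an arc from $p$
to $q$ if $q \in L_p$. Then $G$ is $\vartheta$-reliable with probability
at least $1-e^{-\kappa}$.
\end{lemma}
\begin{proof}
If $\rho = 1$, take $C = H\setminus R$. Otherwise, we have
$d = d(\vartheta)<n$. Let $\beta = 4/\vartheta$ and
$\tau = \ceil{40n/d}$, and observe that $\tau \leq 41n/d \leq n/100$. For
$S \subseteq H$, let $\Gamma(S)$ be the set of vertices of $H\setminus S$
that receive an arc from $S$. We need two properties, both for $G$ and
for its reversal.
\begin{enumerate}[label=(E\arabic*)]
\item If $|S| \leq \tau$, then $|\Gamma(S)| \geq \beta|S|$.
\item If $S,T \subseteq H$ are disjoint, $|S| \geq \tau$ and
$|T| \geq n/20$, then there is an arc from $S$ to $T$.
\end{enumerate}
Consider a set $S$ of size $j$, where $1 \leq j \leq \tau$. Each of the
at least $n/4$ vertices of $H\setminus S$ is in $\Gamma(S)$
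independently, with probability at least
$1-e^{-\rho j} \geq \rho j/(1+\rho j) \geq \rho j/42$. The mean of
$|\Gamma(S)|$ is thus at least $dj/168 \geq 2\beta j$, and (E1) fails
with probability at most
$\sum_{j\geq1} n^j e^{-dj/1344} \leq 2e^{-3\kappa}$. A fixed pair $S,T$
violates (E2) with probability at most
$e^{-\rho\tau n/20} \leq e^{-2n}$. As $n>d \geq c\kappa$, property (E2)
fails with probability at most $4^ne^{-2n} \leq e^{-3\kappa}$. Counting
both directions, the probability of failure is at most
$6e^{-3\kappa} \leq e^{-\kappa}$.

Assume that the properties hold, fix $R$, and let $U = H\setminus R$. A
set $X \subseteq U$ is \emph{weak} if $|X| \leq 2\tau$ and
$|\Gamma(X)\cap U| \leq |X|$. The empty set is weak. Let $X^+$ be a weak
set of maximum size. If $|X^+| \geq \tau$, then (E2) gives
$|\Gamma(X^+)\cap U| \geq n/3-2\tau-n/20>2\tau$, which is impossible. So
$|X^+|<\tau$, and (E1) gives $\beta|X^+| \leq |R|+|X^+|$. Therefore,
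\[
   |X^+| \leq \frac{|R|}{\beta-1} \leq \frac{\vartheta|R|}{2}.
\]

Let $S \subseteq U\setminus X^+$ be non-empty, with $|S| \leq \tau$. By
maximality, $X^+\cup S$ is not weak, so it has more than $|X^+|+|S|$
out-neighbors in the rest of $U$. At most $|X^+|$ of them belong to
$\Gamma(X^+)$. Hence, $\Gamma(S)$ contains more than $|S|$ vertices of
$U\setminus X^+$. It follows that the set reachable from a vertex
$u \in U\setminus X^+$, inside $U\setminus X^+$, doubles with each step
until its size is at least $\tau$. This takes at most $\ell$ steps. By
(E2), after one more step fewer than $n/20$ vertices of $U$ are
unreached.

Define $X^-$ in the same way for the reversed graph, and set
$C = U\setminus(X^+\cup X^-)$. Then (i) holds, since
$|C| \geq n/3-2\tau \geq n/4$. For $u,v \in C$, all but fewer than $n/10$
vertices of $U$ are both reachable from $u$ and able to reach $v$, within
$\ell+1$ steps inside $U$. As $|U| \geq n/3$, this proves (ii).

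Finally, let $Y$ be the set of vertices of $H\setminus C$ with no arc
into $C$. By (E2), we have $|Y|<\tau$. Since
$\Gamma(Y) \subseteq H\setminus C$, property (E1) gives
$\beta|Y| \leq |H\setminus C| \leq 2|R|$, and (iii) follows.
\end{proof}

\subsection{Construction}
\label{sec:construction}

Every party $p$ maintains a bit $x_p$. There are two subroutines, and
each call to either of them draws new lists in its first round.

\paragraph{The subroutine \Tally.}
Every party $p$ signs a \emph{vote} for $x_p$, and draws a $(1/4)$-list
$L_p$. For $\Delta+1$ rounds, it sends all the votes it knows to the
parties of $L_p$. In one more round, it tosses a coin, and with
probability $\min(1,4\kappa/n)$ sends all the votes it knows to
everybody. A \emph{certificate} for a bit $v$ consists of votes for $v$
by $t+1$ distinct parties.

\paragraph{The subroutine $\Relay(\vartheta)$.}
This subroutine deals with four \emph{facts}. For $v \in \{0,1\}$, they
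are
\begin{itemize}
\item $\mathsf{signed}(v)$, whose \emph{proof} is the signature of the
sender on the input $v$, and
\item $\mathsf{certified}(v)$, whose proof is a certificate for $v$ from
the latest call to \Tally.
\end{itemize}
A \emph{chain} of length $j$ for a fact is a proof of it, together with
signatures on the fact by $j$ distinct parties.

Every party $p$ draws a $\vartheta$-list $L_p$, and the following is done
for each fact, for $n$ rounds. The party \emph{accepts} the fact at time
$0$ if it already holds a proof, that is, a chain of length $0$. It
accepts the fact at time $j \geq 1$ if it receives a chain of length $j$
in round $j$. If $p$ first accepts the fact at time $j<n$, then it adds
its signature to the chain, and sends the result to $L_p$ in round $j+1$.

\paragraph{The protocol.}
The sender signs $b$ and sends it to everybody, itself included. A party
that receives exactly one signed bit sets $x_p$ to this bit. Any other
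party sets $x_p = 0$. Then, the parties perform $2\ell+1$ iterations of
the following steps.
\begin{enumerate}[label=(\arabic*)]
\item Call \Tally.
\item Call $\Relay(1/4)$, or in the last iteration, $\Relay(1/(4k))$.
\item If $p$ accepted $\mathsf{certified}(v)$ for exactly one $v$ in this
call, it sets $x_p = v$. Otherwise, if it accepted $\mathsf{signed}(v)$
for exactly one $v$, it sets $x_p = v$. Otherwise, it sets $x_p = 0$.
\end{enumerate}
At the end, $p$ outputs $x_p$.

\subsection{Analysis}

Two properties are immediate from the construction.
\begin{enumerate}[label=(P\arabic*)]
\item In a call to \Relay, an honest party accepts every fact for which
it initially holds a proof, and accepts no fact without holding a proof.
\item A certificate for $v$ can exist only if there are $t+1$ parties,
each of which either voted for $v$ in that call while honest, or has been
corrupted.
\end{enumerate}

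\begin{definition}
\label{def:success}
Consider a call during which $r$ parties are corrupted.

A call to \Tally\ \emph{succeeds} if the following holds for both bits
$v$. If $m$ honest parties hold $v$ at its start, and $m-r/4 \geq t+1$,
then every party that is honest at its end holds a certificate for $v$.

A call to $\Relay(\vartheta)$ \emph{succeeds} if the parties that are
honest at its end all accept the same set of facts, with at most
$\vartheta r$ exceptions.
\end{definition}

When we analyze a call, $H$ denotes the set of parties honest at its
start, and $G$ the graph over $H$ defined by their lists. The set $H$ is
determined before the lists are drawn, so Lemma~\ref{lem:reliable}
applies, conditioned on any history. Reliability is a statement about all
sets $R$, so it does not matter that the adversary learns $G$ later on.

\begin{lemma}
\label{lem:tally}
A call to \Tally\ succeeds with probability at least $1-2e^{-\kappa}$,
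and sends $\Of(n\kappa\log n)$ messages in expectation.
\end{lemma}
\begin{proof}
Assume that $G$ is $(1/4)$-reliable. Let $R$ be the set of parties
corrupted in the first $\Delta+1$ rounds, and let $C$ be its core. Every
party of $H$ sends its vote in the first round, before it can be
corrupted, and these messages are delivered. By
Definition~\ref{def:reliable}~(iii), all but at most $|R|/4 \leq r/4$ of
these votes are then known to some party of $C$. By (ii), they are known
to all of $C$ after $\Delta$ more rounds.

The set $C$ is determined before the coins of the last round are tossed,
and its parties are honest when that round starts. As $|C| \geq n/4$, the
probability that none of them writes to everybody is at most
$e^{-\kappa}$. If one does, then everybody receives at least $m-r/4$
votes for $v$.

The expected number of messages is at most
$(\Delta+1)\,n\,d(1/4)+4\kappa n$.
\end{proof}

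\begin{lemma}
\label{lem:relay}
A call to $\Relay(\vartheta)$ succeeds with probability at least
$1-e^{-\kappa}$, and sends $\Of(n(1/\vartheta+\kappa))$ messages in
expectation.
\end{lemma}
\begin{proof}
Let $p$ and $q \in L_p$ be honest at the end of the call, and suppose
that $p$ first accepts some fact at time $j$. At this time $p$ has not
signed the fact, so the $j$ signatures in its chain are by other parties,
and $j \leq n-1$. Thus, $q$ receives a chain of length $j+1$ in round
$j+1$, and accepts the fact by then.

Let $R$ be the set of parties corrupted during the call. We have shown
that acceptance spreads along every path of $G$ that avoids $R$. If $G$
is $\vartheta$-reliable, then all the parties of the core accept the same
facts, and at most $\vartheta|R|$ honest parties are outside the core.

A party writes to its list at most once per fact, so at most
$4n\,d(\vartheta)$ messages are sent in expectation.
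\end{proof}

The next three lemmas use nothing about the subroutines beyond (P1), (P2)
and Definition~\ref{def:success}.

\begin{lemma}
\label{lem:validity}
If the sender is never corrupted, then all the honest parties output $b$.
\end{lemma}
\begin{proof}
Every honest party holds a proof of $\mathsf{signed}(b)$, and no proof of
$\mathsf{signed}(1-b)$ ever exists. Assume that all the honest parties
hold $b$ at the start of an iteration, as is the case in the first one.
By (P2), there is no certificate for $1-b$ in this iteration. By (P1),
every honest party accepts $\mathsf{signed}(b)$, and accepts neither of
the two facts about $1-b$. So it sets $x_p = b$ again.
\end{proof}

\begin{lemma}
\label{lem:vote}
Suppose that at the start of an iteration all but at most $z$ of the
honest parties hold $v$, and that its call to \Tally\ succeeds. Let $g'$
be the reserve at the end of this call, and let $g''$ be the reserve at
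the end of the iteration. If $z \leq g'-k$ and $z \leq g''$, then all the
honest parties hold $v$ at the end of the iteration.
\end{lemma}
\begin{proof}
Let $g$ be the reserve at the start of the iteration. By
Eq.~\eqref{eq:honest}, the number of honest parties that vote for $v$ is
$m \geq t+1+g-k-z$. During the call, $r = g-g'$ parties are corrupted.
Hence,
\[
   m-r/4 \;\geq\; m-r \;\geq\; t+1+g'-k-z \;\geq\; t+1.
\]
So every honest party enters \Relay\ with a certificate for $v$, and
accepts $\mathsf{certified}(v)$.

At most $z$ parties voted for $1-v$ while honest, and $t-g''$ parties are
corrupted by the end of the iteration. Since $z+t-g'' \leq t$, no
certificate for $1-v$ exists by then, and no honest party accepts
$\mathsf{certified}(1-v)$. Step (3) thus sets $x_p = v$.
\end{proof}

\begin{lemma}
\label{lem:agreement}
If all the calls succeed, then all the honest parties output the same
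bit.
\end{lemma}
\begin{proof}
Let $g^*$ be the reserve at the start of the last call to \Relay. If
$g^*<4k$, then the number of exceptions in this call is at most
$g^*/(4k)<1$. All the honest parties accept the same facts, and therefore
output the same bit.

So assume that $g^* \geq 4k$. Let $g_0$ be the reserve at the start of
the first iteration, and let $g_i$ be the reserve at the end of the $i$th
iteration. We have $n>g_0 \geq g_1 \geq \cdots \geq g_{2\ell} \geq 4k$.
There is an even index $i$, with $2 \leq i \leq 2\ell$, such that
\[
   g_i \geq g_{i-2}/2,
\]
since otherwise $g_{2\ell}<n/2^\ell \leq 1$.

At most $g_{i-2}$ parties are corrupted during iteration $i-1$. Its call
to \Relay\ succeeds, so at its end all but at most $z = g_{i-2}/4$ of the
honest parties hold the same bit $v$. Now, $z \leq g_i/2 \leq g_i-k$, and
the reserve is at least $g_i$ throughout iteration $i$. By
Lemma~\ref{lem:vote}, all the honest parties hold $v$ at the end of
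iteration $i$.

In every later iteration, the last one included, the reserve at the end
of \Tally\ is at least $g^* \geq k$. So Lemma~\ref{lem:vote} applies with
$z = 0$, and the honest parties keep the bit $v$ to the end.
\end{proof}

\begin{theorem}
\label{thm:messages}
Let $n/2 \leq t<n$, $k = 2t-n+1$, and $\delta \in (0,1/10]$. Given
signatures, there is a broadcast protocol with error $\delta$ against $t$
weakly adaptive corruptions, that takes $\Of(n\log n)$ rounds and sends
\[
   \Of\bigl(nk+n\log^2 n\,\log(n/\delta)\bigr)
\]
messages in expectation. For $k \geq \log^2 n\,\log(n/\delta)$, this
number of messages is optimal up to a constant factor.
\end{theorem}
\begin{proof}
For $t>2n/3$ use \cite{DS83}, and otherwise use the protocol of
Section~\ref{sec:construction}. By Lemmas~\ref{lem:tally}
and~\ref{lem:relay}, some call fails with probability at most
$3(2\ell+1)e^{-\kappa} \leq \delta$. If none fails, then validity and
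agreement hold by Lemmas~\ref{lem:validity} and~\ref{lem:agreement}. The
last call to \Relay\ sends $\Of(n(k+\kappa))$ messages in expectation,
and each of the $\Of(\log n)$ other calls sends $\Of(n\kappa\log n)$.
Every call takes $\Of(n)$ rounds. Optimality follows from
Theorem~\ref{thm:lower}.
\end{proof}

\section{Broadcast with few bits}
\label{sec:bits}

Chains and certificates may contain $\Theta(n)$ signatures. We now
replace both subroutines by versions with short messages, and leave the
rest of the protocol as it is. We still assume that $t \leq 2n/3$. A
\emph{word} has $\Ot(1)$ bits, and holds an index, a signature, or one of
the two kinds of ideal objects below. Anyone who is shown such an object
can verify it and pass it on, and nobody can create one except as
described.

\paragraph{Tickets.}
In a \emph{lottery} with probability $\pi$, each party is a winner
independently with probability $\pi$. A party learns its outcome by
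\emph{playing}, and a winner then receives a \emph{ticket} bearing its
name. A ticket comes with an independent, uniformly random string of
polynomial length, which can be read by anyone who has seen the ticket.
The adversary knows nothing about the outcome or the string of an honest
party that has not played. Secret lotteries are the usual tool for
subquadratic protocols \cite{CM19,ACD19,CPS20}.

\paragraph{Counters.}
Let $N = 2^\ell<2n$. The elements of $\{0,1\}^\ell$ are \emph{cells}, and
we identify the parties with $n$ distinct cells. The \emph{block}
$I_j(x)$ is the set of $2^j$ cells that agree with $x$ in the coordinates
$j+1,\ldots,\ell$. If $x'$ is $x$ with its $j$th coordinate flipped, then
$I_{j-1}(x)$ and $I_{j-1}(x')$ are the two \emph{halves} of $I_j(x)$.

In each call to \Tally, a \emph{counter} $(v,I,m)$, of \emph{value} $m$,
attests to $m$ votes for $v$ in the block $I$. A party $p$ votes for $v$
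by creating $(v,\{p\},1)$. Anybody can create $(v,I,0)$. Anybody holding
counters $(v,I',m')$ and $(v,I'',m'')$ for the two halves of $I$ can
\emph{merge} them into $(v,I,m'+m'')$. Short certificates that are
assembled piece by piece were used for agreement by Boyle, Cohen and Goel
\cite{BCG21}.

\begin{remark}
We prove Theorem~\ref{thm:bits} in this ideal model. A dealer can supply
both kinds of objects in the random oracle model, by standard means. It
picks a secret for each party in each lottery, and for each possible
counter, and publishes a hash of every secret. Each party gets its
lottery secrets, from which the outcomes and strings are derived by
separate hashes, and the secrets of its two possible votes in each call.
The secrets of counters of value zero are public. For each possible
merge, the dealer publishes the secret of the result, masked by a hash of
the secrets of the two operands. This is Yao's secret sharing scheme for
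monotone circuits, see \cite{VNS03}. The setup has polynomial size, and
is of the kind covered by Theorem~\ref{thm:lower}.
\end{remark}

\subsection{Construction}

Let $\pi = \min(1,4\kappa/n)$ and $W = 8\kappa$. A lottery with
probability $\pi$ has at most $W$ winners, except with probability
$e^{-\kappa}$. A certificate for $v$ is now a counter for $v$ over all
the cells, of value at least $t+1$. By induction on the merges, (P2)
still holds. A proof of a fact now takes one word.

\paragraph{The short $\Relay(\vartheta)$.}
This is the method of \cite{CPS20,BBCL23}, run over a reliable graph.
Every party $p$ draws a $\vartheta$-list $L_p$. Each fact has its own
lottery, with probability $\pi$. A \emph{batch} of size $j$ is a proof of
the fact, together with $j$ tickets of distinct parties. A party that
holds a batch also holds batches of all smaller sizes. For each fact, the
parties perform stages $j = 0,1,\ldots,W$, as follows.
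\begin{enumerate}[label=(\alph*)]
\item A party that holds a batch of size $j$ at the start of the stage
accepts the fact.
\item There are $\Delta$ rounds of flooding. A party $p$ sends a batch of
size $j$ to $L_p$ as soon as it holds one, and does so at most once in
the stage.
\item In one more round, every party that holds a batch of size $j$, and
has not yet played the lottery, plays. If it wins, it adds its ticket,
and sends the resulting batch of size $j+1$ to everybody.
\end{enumerate}
A proof is a batch of size $0$, so (P1) holds.

\paragraph{The short \Tally.}
Let $d = d(1/8) = \Theta(\kappa)$ and $\rho = \min(1,d/n)$. The call uses
two lotteries. Everybody wins the first, and the string of $p$ determines
a $(1/8)$-list $L_p$. In this way, $p$ can prove who is on its list. The
second lottery has probability $\pi$, and we refer to its tickets as
\emph{plans}. The string of a plan assigns a \emph{team}
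$Q_x \subseteq [n]$ to each cell $x$, by placing each party in each team
independently with probability $\rho$.
\begin{enumerate}[label=(\alph*)]
\item In the first round, every party $p$ plays both lotteries. It sends
its vote and its first ticket to $L_p$. If it has won a plan, it sends
the plan to everybody. Steps (b) and (c) are performed by each party, in
parallel, for every plan it received in this round.

\item In the second round, every party $q$ sends its own vote to $Q_q$.
It also forwards to $Q_p$ every vote of a party $p$ that it received
together with a ticket showing that $q \in L_p$. For each bit $v$, a
member of $Q_x$ now holds a counter for $I_0(x) = \{x\}$. Its value is
$1$ if the member received a vote of $x$ for $v$, and $0$ otherwise.

\item There is one round for each $j = 1,\ldots,\ell$. For every cell
$x$, let $x'$ be $x$ with its $j$th coordinate flipped. Each member of
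$Q_x$ sends its two counters for $I_{j-1}(x)$ to all of $Q_{x'}$. For
each bit, it then merges its own counter with the largest one it received
for $I_{j-1}(x')$, or with the zero counter if none arrived. This yields
its counters for $I_j(x)$.

\item In the last round, each party tosses a coin. With probability
$\min(1,16d\kappa/n)$, it sends to everybody its largest counter over all
the cells, for each of the two bits.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}
\label{lem:shortrelay}
With probability at least $1-10e^{-\kappa}$, a call to the short
$\Relay(\vartheta)$ succeeds and sends
$\Of(n\kappa^2(1/\vartheta+\kappa))$ words.
\end{lemma}
\begin{proof}
Fix a fact, and order the plays of its lottery by honest parties by time,
breaking ties by index. Each of them wins with probability $\pi$,
whatever happened before. So, except with probability $e^{-\kappa}$, if
there are at least $n/4$ such plays, then one of the first $\ceil{n/4}$
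wins. Assume this for all four facts. Assume also that each of the four
lotteries has at most $W$ winners, that $G$ is $\vartheta$-reliable, and
that the lists of all the parties of $H$ have size at most
$2d(\vartheta)$. These ten assumptions fail with probability at most
$e^{-\kappa}$ each.

Let $R$ be the set of parties corrupted during the call, and let $C$ be
its core. Suppose that a party of $C$ accepts a fact in stage $j$. By
Definition~\ref{def:reliable}~(ii), all of $C$ holds a batch of size $j$
after the flooding in this stage. By the end of the stage, at least
$|C| \geq n/4$ parties have thus played while honest. One of them has
won, in some stage $i \leq j$, and sent a batch of size $i+1$ to
everybody. There are at most $W$ winners, so $i+1 \leq W$, and all the
honest parties accept the fact in stage $i+1$. In particular, all the
parties of $C$ accept the same facts, and the call succeeds.

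A batch has $\Of(\kappa)$ words. For each fact, every party sends at most
$W+1$ batches to its list, and at most $W$ batches are sent to everybody.
\end{proof}

Fix a plan, a set $H$ of parties, and $R \subseteq H$. A cell $x$ is
\emph{dead} if $Q_x$ contains no party of $H\setminus R$.

\begin{lemma}
\label{lem:dead}
Fix a set $H$ of at least $n/3$ parties. With probability at least
$1-e^{-\kappa}$, a random plan has the following property. For every
$R \subseteq H$ with $|H\setminus R| \geq n/3$, at most
$|R|/(16(\ell+1))$ cells are dead.
\end{lemma}
\begin{proof}
If $\rho = 1$ there are no dead cells. Otherwise, let
$\tau = \ceil{40n/d}$. Consider $j \leq \tau$ cells. As in
Lemma~\ref{lem:reliable}, each party of $H$ belongs to one of their teams
independently, with probability at least $\rho j/42$. So these teams
contain at least $dj/252$ parties of $H$, except with probability
$e^{-dj/1008}$. Also, the teams of $\tau$ given cells miss a given set of
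at least $n/3$ parties with probability at most $e^{-13n}$. The
probability that either bad event happens, for any choice of the sets, is
at most
\[
   \sum_{j \geq 1} N^je^{-dj/1008}+2^{N+n}e^{-13n} \leq e^{-\kappa}.
\]
Assume neither happens, and let $j$ be the number of dead cells. Their
teams miss $H\setminus R$, so $j<\tau$. All the parties of $H$ in their
teams are in $R$, so $dj/252 \leq |R|$. The claim follows, as
$d \geq c\kappa \geq c(\ell+1)$.
\end{proof}

The count of routes in the next proof is the one used for butterflies by
Dwork \etal\ \cite{DPPU88}.

\begin{lemma}
\label{lem:shorttally}
With probability at least $1-7e^{-\kappa}$, a call to the short \Tally\
succeeds and sends $\Of(n\kappa^3\log n)$ words.
\end{lemma}
\begin{proof}
Each of the following fails with probability at most $e^{-\kappa}$, and
we assume that they all hold.
\begin{enumerate}[label=(\roman*)]
\item The graph $G$ is $(1/8)$-reliable.
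\item Some party of $H$ wins a plan. Fix the plan of the first such
party. Everybody receives it.
\item This plan has the property of Lemma~\ref{lem:dead}. The lemma
applies, since the string of the plan is independent of $H$.
\item There are at most $W$ plans.
\item Every list has size at most $2d$. In every plan, every team has
size at most $2d$, and every party is in at most $4d$ teams. Here, we use
Chernoff's inequality and a union bound over $\Of(n^2)$ events.
\item At most $32d\kappa$ honest parties write to everybody in step (d).
\end{enumerate}

Fix a bit $v$, held by $m$ parties of $H$. Let $R$ be the set of parties
corrupted during the call, before its last round. Say that a vote for $v$
by a party $p \in H$ is \emph{delivered} if an honest party sends it to
$Q_p$ in step (b). Apply Definition~\ref{def:reliable}~(iii) to the set
of parties corrupted in the first round. The parties of its core are
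honest in step (b), so at least $m-|R|/8$ votes are delivered.

The \emph{route} from a cell $p$ to a cell $y \in I_j(p)$ is the sequence
$p = x_0,x_1,\ldots,x_j = y$, where $x_i$ agrees with $y$ in the first
$i$ coordinates, and with $p$ in the others. It is \emph{blocked} if it
contains a dead cell. We claim that, for all $j$ and $y$, every member of
$Q_y$ that is in $H\setminus R$ obtains a counter for $v$ and $I_j(y)$,
whose value is at least the number of delivered votes in $I_j(y)$ with an
unblocked route to $y$.

For $j = 0$ this follows from the definition of delivery. For $j \geq 1$,
let $y'$ be $y$ with its $j$th coordinate flipped. A route from
$I_{j-1}(y)$ has $x_{j-1} = y$, and by induction these votes are
accounted for by the counter that the member already has. A route from
$I_{j-1}(y')$ has $x_{j-1} = y'$. If $y'$ is dead, all these routes are
blocked. Otherwise, some member of $Q_{y'}$ is in $H\setminus R$. By
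induction, the counter it sends to $Q_y$ accounts for these votes.
Merging adds the two values, which proves the claim.

Consider the $N^2$ routes with $j = \ell$. For a given index $i$, a given
cell appears as $x_i$ in exactly $2^i\cdot2^{\ell-i} = N$ of them. By
(iii), the number of blocked routes is at most
\[
   (\ell+1)\cdot N\cdot\frac{|R|}{16(\ell+1)} = \frac{N|R|}{16}.
\]
Hence, at most $N/2$ cells are the end of more than $|R|/8$ blocked
routes. At most $N/16$ cells are dead. This leaves at least $N/4$ cells,
each having a team member in $H\setminus R$ that holds a counter over all
the cells, of value at least $m-|R|/4$. By (v), at least $n/(16d)$
distinct parties hold such a counter. They are honest at the start of the
last round, and are determined before its coins are tossed. Except with
probability $e^{-\kappa}$, one of them writes to everybody. Since
$t+1>n/2$, at most one bit $v$ can meet the condition of
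Definition~\ref{def:success}, and this bit is determined at the start of
the call. Thus, the call succeeds.

As for the cost, step (a) sends $\Of(nd+nW)$ words. For each of the at
most $W$ plans, step (b) sends $\Of(nd^2)$ words. Indeed, there are at
most $2n$ votes, and each is sent by at most $2d+1$ honest parties to at
most $2d$ recipients. For each plan, step (c) sends $\Of(\ell Nd^2)$
words. Finally, step (d) sends $\Of(nd\kappa)$ words. The total is
$\Of(n\kappa^3\log n)$.
\end{proof}

\begin{theorem}
\label{thm:bits}
Let $n/2 \leq t \leq 2n/3$, $k = 2t-n+1$, $\delta \in (0,1/10]$, and
$\kappa = \ceil{3\ln(n/\delta)}$. Given ideal signatures, tickets and
counters, there is a protocol with $\Of(\kappa\log^2 n)$ rounds that has
the following guarantee against $t$ weakly adaptive corruptions. With
probability at least $1-\delta$, agreement and validity hold, and the
honest parties send
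\[
   \Of\bigl(nk\kappa^2+n\kappa^3\log^2 n\bigr)
\]
words.
\end{theorem}
\begin{proof}
Run the protocol of Section~\ref{sec:construction} with the short
subroutines. The events of Lemmas~\ref{lem:shortrelay}
and~\ref{lem:shorttally} hold for all the calls, except with probability
$17(2\ell+1)e^{-\kappa} \leq \delta$. Properties (P1) and (P2) hold, so
Lemmas~\ref{lem:validity} and~\ref{lem:agreement} give validity and
agreement. The last call to \Relay\ sends $\Of(n\kappa^2(k+\kappa))$
words, and each of the $\Of(\log n)$ other calls sends
$\Of(n\kappa^3\log n)$ words. Every call takes $\Of(\kappa\log n)$
rounds.
\end{proof}

\section{Conclusions}

Against a weakly adaptive adversary, each corruption beyond one half
costs $\Theta(n)$ messages, up to an additive near-linear term in the
total. A corrupted fraction of $51\%$ forces quadratic communication,
while $n/2+o(n)$ corruptions do not.

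Some gaps remain. When $k$ is below $\log^3 n$, our bounds on the number
of messages differ by a polylogarithmic factor, and we do not know
whether $\Of(n)$ messages suffice for $t = n/2$. Our bound on the number
of bits is tight only up to the factors hidden by $\Ot$, and relies on a
strong setup. It would be interesting to obtain $\Ot(nk)$ bits from
signatures alone.

\end{document}
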